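\documentclass{article}
\usepackage[margin=1.5in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\VectK}{\mathrm{Vect}_K}

\title{A Short Proof of the Structure Theorem for\\ Relative Interlevel Set Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The \emph{relative interlevel set cohomology (RISC)} of a tame real-valued
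  function is a contravariant functor on an infinite strip in the plane.
  Bauer, Botnan, and Fluhr determined its structure by proving that every
  sequentially continuous, pointwise finite-dimensional, cohomological functor
  on this strip is a direct sum of \emph{blocks}, with multiplicities given by
  its persistence diagram.
  We give a short, self-contained proof of their theorem in its full generality.
  The generators of the blocks are independent, because a minimal term of a
  linear relation can be isolated by a single restriction.
  They span, because otherwise there would be a maximal point witnessing
  their failure to do so.
  No filtration, discretization, or earlier decomposition theorem is used.
\end{abstract}

\section{Introduction}

In this note we revisit the structure theorem for
\emph{relative interlevel set cohomology (RISC)}
due to Bauer, Botnan, and Fluhr \cite[Theorem 3.5]{BBF21}.
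The RISC of a function assembles the layers of the
\emph{Mayer--Vietoris pyramid} of \cite{CdSM09} into one contravariant functor
on a strip $\M$.
If the open interlevel sets of the function have finite-dimensional cohomology
in each degree, then this functor is pointwise finite-dimensional (pfd),
sequentially continuous, and cohomological \cite[Section 2]{BBF21}.
The structure theorem decomposes every functor with these three properties into
summands supported on maximal rectangles, and it identifies their
multiplicities. It extends the layerwise decomposition of \cite{BEMP13}.

The proof in \cite{BBF21} constructs a natural transformation $\varphi$ from the
expected direct sum to the given functor.
To see that $\varphi$ is invertible at a point, the authors form a finite grid
from the jumps of two rank functions, filter source and target along this grid,
and compare the subquotients inductively.
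This comparison takes six auxiliary results (3.7--3.9 and 3.11--3.13 there).
These rest on an appendix about middle exact squares and on the
Barratt--Whitehead lemma.
The theorem is also proved in Fluhr's thesis \cite{Flu24}, whose summary credits
ideas of Crawley-Boevey, H\"oppner, and Lenzing.
We were not able to consult the body of the thesis,
so our comparison is with the proof in \cite{BBF21}.

As pointed out in \cite{BBF21}, a decomposition can also be derived from the
rectangle decomposition of weakly exact modules \cite{BLO23}.
That result is proved by functorial filtrations in the tradition of
\cite{CB15,CO20}.
Related block decompositions are obtained in \cite{BCB20} from a general
decomposition into indecomposables, which are then classified.
These theorems need no continuity assumption,
but their proofs are considerably longer than the one below.
For a recent overview of level set persistence we refer to
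\cite[Section 4]{BBS26}.

We keep the map $\varphi$ of \cite{BBF21} and replace the proof that it is
invertible.
The simplification comes from treating injectivity and surjectivity separately,
as they depend on different hypotheses.
For injectivity we restrict a linear relation to a point where just one of its
terms survives, and then apply exactness twice.
This needs neither finite dimension nor continuity.
For surjectivity we consider a maximal point from which a missing vector can be
obtained by restriction. This needs no exactness.

Both steps have precedents.
Generating a module by a complement of its radical is the idea behind
Nakayama's lemma; see \cite[Appendix]{SCL17} for a version over $\N^r$,
and \cite{HL81} for the freeness of projective diagrams over posets.
Projective covers on $\M$ are studied in \cite{BF22},
which builds on the structure theorem.
Testing injectivity close to a corner that lies outside of the support is in the
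spirit of Miller's socles for modules with real parameters \cite{Mil20}.
Limits are handled by the usual Mittag-Leffler argument, as in \cite{CB15}.
No result from any of these works enters our proof.

In Section~\ref{sec:strip} we recall the strip and the hypotheses of the theorem.
In Section~\ref{sec:decomp} we state the theorem as Theorem~\ref{thm:decomp}
and prove it.
We close with a short derivation of its $q$-tame version.

\section{Cohomological Functors on the Strip}
\label{sec:strip}

We write $\preceq$ for the product order on $\R^2$.
Moreover, $u \prec v$ means that $u \preceq v$ and $u \neq v$,
while $u \ll v$ means that both coordinates of $u$ are strictly smaller than
those of $v$. Let
\[
  \M := \{(x,y) \in \R^2 \mid |x-y| \leq 1\}
  \quad \text{and} \quad
  T \colon \M \to \M,\ (x,y) \mapsto (y+1,\, x+1).
\]
The boundary $\partial \M$ consists of the lines
$l_0 := \{x = y+1\}$ and $l_1 := \{y = x+1\}$.
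These coordinates are chosen to keep the formulas short.
The map $(x,y) \mapsto (-\pi x, \pi y)$ takes $\M$, $\preceq$, $T$, $l_0$,
and $l_1$ to the objects of the same name in \cite{BBF21}.

Now let $K$ be a field and let $F \colon \M^{\circ} \to \VectK$ be a
contravariant functor from $\M$ to vector spaces over $K$.
For $u \preceq v$ we denote the internal map $F(v) \to F(u)$ by
$a \mapsto a|_u$ and call it \emph{restriction}.
The image of a subspace $A \subseteq F(v)$ is denoted by $A|_u$.
The next two definitions are those of
\cite[Definitions 2.4 and C.1]{BBF21}.

\begin{dfn}
  The functor $F$ is \emph{sequentially continuous} if
  $F(v) \to \varprojlim_k F(v_k)$ is an isomorphism whenever
  $v_1 \preceq v_2 \preceq \cdots$ is a sequence in $\M$ with limit $v$.
\end{dfn}

\begin{dfn}
  The functor $F$ is \emph{cohomological} if it vanishes on $\partial \M$ and
  the sequence of restrictions
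  \[
    \cdots \to F(T(u)) \to F(w) \to F(v) \to F(u) \to F(T^{-1}(w)) \to \cdots
  \]
  is exact whenever $u \preceq v \preceq w$ in $\M$ are three corners of an
  axis-aligned rectangle whose fourth corner is on $l_1$.
\end{dfn}

In coordinates we have $u = (x,t)$, $v = (s,t)$, $w = (s,x+1)$, and
$T^{-1}(w) = (x,s-1)$.
So exactness at $F(v)$, and exactness at $F(u)$ with $s = y+1$,
say that the sequences
\begin{align}
  \label{eq:hor}
  F(s,x+1) &\to F(s,t) \to F(x,t)
  && \text{for $(x,t) \preceq (s,t)$ in $\M$,} \\
  \label{eq:ver}
  F(y+1,t) &\to F(x,t) \to F(x,y)
  && \text{for $(x,y) \preceq (x,t)$ in $\M$}
\end{align}
are exact. This is all the exactness we use.

\section{Decomposition}
\label{sec:decomp}

From now on let $F \colon \M^{\circ} \to \VectK$ be pfd,
sequentially continuous, and cohomological.
Its \emph{radical} at $v \in \M$ is the subspace
\[
  R_v := \sum_{w \succ v} F(w)|_v \subseteq F(v),
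\]
and its \emph{persistence diagram} is the function
\[
  \op{Dgm}(F) \colon \op{int} \M \to \N_0,\ v \mapsto \dim F(v) - \dim R_v .
\]

\begin{dfn}[Block]
  For $v = (s,t) \in \M$ let
  \[
    S_v := \{u \in \M \mid u \preceq v \ll T(u)\} = (t-1,s] \times (s-1,t].
  \]
  The \emph{block} $B_v \colon \M^{\circ} \to \VectK$ has the value $K$ on $S_v$
  and vanishes elsewhere.
  Its restrictions between points of $S_v$ are identities.
\end{dfn}

As $v \ll T(u)$ is equivalent to $T^{-1}(v) \ll u$, the set $S_v$ is the support
$({\downarrow} v) \cap \op{int}({\uparrow} T^{-1}(v))$ from
\cite[Definition 3.2]{BBF21}. We observe that
\begin{equation}
  \label{eq:zero}
  F(v)|_u = 0 \qquad \text{if $u \preceq v$ and $u \notin S_v$.}
\end{equation}
Indeed, for $u = (x,y)$ and $v = (s,t)$ we then have $s \geq y+1$ or $t \geq x+1$.
So the restriction factors through $F(y+1,y) = 0$ or through $F(x,x+1) = 0$.

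Now we choose a decomposition $F(v) = C_v \oplus R_v$ for each $v \in \M$;
on the boundary we have $C_v = 0$. For $u \in \M$ we define
\[
  \varphi_u \colon \bigoplus_{v \,:\, u \in S_v} C_v \to F(u),\quad
  (a_v)_v \mapsto \sum_v a_v|_u .
\]
When we restrict to a point $p \preceq u$, the terms with $p \notin S_v$ vanish
by \eqref{eq:zero}. Thus, these maps form a natural transformation
\[
  \varphi \colon \bigoplus_{v \in \op{int} \M} B_v \otimes_K C_v \to F .
\]

\begin{prp}
  \label{prp:iso}
  The map $\varphi_u$ is bijective for every $u \in \M$.
\end{prp}

The proof is given below. Since $\dim C_v = \op{Dgm}(F)(v)$,
the structure theorem follows at once.

\begin{thm}[{\cite[Theorem 3.5]{BBF21}}]
  \label{thm:decomp}
  If $F \colon \M^{\circ} \to \VectK$ is pfd, sequentially continuous,
  and cohomological, then
  \[
    F \cong \bigoplus_{v \in \op{int} \M} (B_v)^{\oplus \op{Dgm}(F)(v)} .
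  \]
\end{thm}

\begin{figure}[t]
  \centering
  \begin{tikzpicture}[scale=2.5, font=\small]
    \clip (-0.65,-0.45) rectangle (1.75,1.4);
    \fill[black!7] (-2,-1) -- (2,3) -- (3,2) -- (-1,-2) -- cycle;
    \draw (-2,-1) -- (2,3);
    \draw (-1,-2) -- (3,2);
    \node at (-0.5,0.65) {$l_1$};
    \node at (1.4,0.25) {$l_0$};
    \fill[blue, opacity=0.18] (-0.2,-0.1) rectangle (0.9,0.8);
    \fill[red, opacity=0.18] (0.15,-0.3) rectangle (0.7,1.15);
    \draw (-0.2,0.8) -- (0.9,0.8) -- (0.9,-0.1);
    \draw[dashed] (-0.2,0.8) -- (-0.2,-0.1) -- (0.9,-0.1);
    \draw (0.15,1.15) -- (0.7,1.15) -- (0.7,-0.3);
    \draw[dashed] (0.15,1.15) -- (0.15,-0.3) -- (0.7,-0.3);
    \fill (0.9,0.8) circle (0.018) node[above right] {$v$};
    \fill (0.7,1.15) circle (0.018) node[above right] {$w$};
    \fill (0.45,0.35) circle (0.018) node[above] {$u$};
    \fill (-0.1,0) circle (0.018) node[above] {$p$};
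    \draw[fill=white] (-0.2,-0.1) circle (0.018);
    \node at (-0.3,-0.22) {$T^{-1}(v)$};
    \draw[->, shorten >=3pt, shorten <=3pt] (0.45,0.35) -- (-0.1,0);
  \end{tikzpicture}
  \quad
  \begin{tikzpicture}[scale=2.5, font=\small]
    \clip (-0.65,-0.45) rectangle (1.75,1.4);
    \fill[black!7] (-2,-1) -- (2,3) -- (3,2) -- (-1,-2) -- cycle;
    \draw (-2,-1) -- (2,3);
    \draw (-1,-2) -- (3,2);
    \node at (-0.5,0.65) {$l_1$};
    \node at (1.4,0.25) {$l_0$};
    \draw[dotted] (0,0) rectangle (1,1);
    \fill (0,0) circle (0.018) node[below] {$p$};
    \fill (0,0.55) circle (0.018) node[left] {$q$};
    \fill (0.55,0.55) circle (0.018) node[below] {$v$};
    \fill (1,0.55) circle (0.018) node[right] {$v'$};
    \fill (0.55,1) circle (0.018) node[above] {$v''$};
    \fill (1,1) circle (0.018) node[above right] {$T(p)$};
    \draw[->, shorten >=3pt, shorten <=3pt] (1,0.55) -- (0.55,0.55);
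    \draw[->, shorten >=3pt, shorten <=3pt] (0.55,1) -- (0.55,0.55);
    \draw[->, shorten >=3pt, shorten <=3pt] (0.55,0.55) -- (0,0.55);
    \draw[->, shorten >=3pt, shorten <=3pt] (0,0.55) -- (0,0);
  \end{tikzpicture}
  \caption{
    On the left, restricting from $u$ to $p$ leaves $S_w$ (red)
    but stays within $S_v$ (blue).
    On the right, the points used in the proof of Lemma~\ref{lem:kernel}.
  }
  \label{fig:proof}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prp:iso}]
  \emph{Injectivity.}
  Suppose that $\sum_{w \in V} a_w|_u = 0$ for a non-empty finite set $V$,
  where $u \in S_w$ and $0 \neq a_w \in C_w$ for all $w \in V$.
  Let $v$ be a minimal element of $V$. For $\varepsilon > 0$ we set
  \[
    p := T^{-1}(v) + (\varepsilon, \varepsilon) \in \M,
    \quad \text{so that} \quad
    T(p) = v + (\varepsilon, \varepsilon),
  \]
  see Figure~\ref{fig:proof}.
  We have $T^{-1}(v) \ll u$, and by minimality each $w \in V \setminus \{v\}$
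  exceeds $v$ in at least one coordinate.
  So for sufficiently small $\varepsilon$ we have $p \preceq u$ and $p \in S_v$,
  but $p \notin S_w$ for all $w \in V \setminus \{v\}$.
  By \eqref{eq:zero}, restricting the relation to $p$ leaves $a_v|_p = 0$.
  Now Lemma~\ref{lem:kernel} below yields $a_v \in C_v \cap R_v = 0$,
  a contradiction.

  \emph{Surjectivity.}
  Let $u = (x,y)$ and $W := \op{Im} \varphi_u$.
  We have $C_v|_u \subseteq W$ for all $v \succeq u$,
  by definition if $u \in S_v$ and by \eqref{eq:zero} otherwise.
  Suppose that $W \neq F(u)$. Then the set
  \[
    Z := \{v \in \M \mid v \succeq u \text{ and } F(v)|_u \not\subseteq W\}
  \]
  contains $u$. It is bounded above by $T(u)$ because of \eqref{eq:zero},
  and it is closed under limits of increasing sequences by
  Lemma~\ref{lem:limit} below. Thus, the maxima
  \[
    s := \max \{s' \mid (s',y) \in Z\}
    \quad \text{and} \quad
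    t := \max \{t' \mid (s,t') \in Z\}
  \]
  exist. The point $v := (s,t)$ is maximal in $Z$.
  Indeed, let $v \preceq (s',t') \in Z$.
  Then $(s',y)$ lies in $\M$, as $x \leq s' \leq y+1$,
  and it lies in $Z$, as $F(s',t')|_u \subseteq F(s',y)|_u$.
  Hence $s' = s$, and then $t' = t$.
  From the maximality of $v$ and $F(v) = C_v + R_v$ we obtain
  \[
    F(v)|_u = C_v|_u + \sum_{w \succ v} F(w)|_u \subseteq W,
  \]
  which contradicts $v \in Z$.
\end{proof}

It remains to prove the two lemmas used above.

\begin{lem}
  \label{lem:kernel}
  If $p \in S_v$ and $a \in F(v)$ satisfy $a|_p = 0$, then $a \in R_v$.
\end{lem}

\begin{proof}
  We write $p = (x,y)$ and $v = (s,t)$,
  so that $x \leq s < y+1$ and $y \leq t < x+1$.
  The points $q := (x,t)$, $v' := (y+1,t)$, and $v'' := (s,x+1)$ lie in $\M$,
  and we have $v', v'' \succ v$; see Figure~\ref{fig:proof}.
  By \eqref{eq:ver} there is a vector $b \in F(v')$ with $b|_q = a|_q$.
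  Then $a - b|_v$ restricts to zero at $q$.
  So by \eqref{eq:hor} it is equal to $c|_v$ for some $c \in F(v'')$,
  hence $a = b|_v + c|_v \in R_v$.
\end{proof}

\begin{lem}
  \label{lem:limit}
  If $u = v_0 \preceq v_1 \preceq v_2 \preceq \cdots$ is a sequence in $\M$ with
  limit $v$, then $F(v)|_u = F(v_j)|_u$ for all sufficiently large $j$.
\end{lem}

\begin{proof}
  For fixed $k$ the subspaces $F(v_j)|_{v_k}$ with $j \geq k$ form a descending
  chain in the finite-dimensional space $F(v_k)$.
  Let $E_k$ be its eventual value.
  Taking $j$ large enough for both $k$ and $k+1$ shows that
  $E_{k+1}|_{v_k} = E_k$.
  Thus, any vector in $E_0$ lifts step by step to an element of
  $\varprojlim_k F(v_k)$, and hence to $F(v)$ by sequential continuity.
  So for large $j$ we have
  $F(v_j)|_u = E_0 \subseteq F(v)|_u \subseteq F(v_j)|_u$.
\end{proof}

This completes the proof of Theorem~\ref{thm:decomp}.

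\begin{remark}
  Both lemmas have counterparts in \cite{BBF21}.
  Lemma~\ref{lem:kernel} also follows from the Mayer--Vietoris sequence
  of \cite[Proposition C.2]{BBF21} for the rectangle spanned by $v$ and $T(p)$,
  and Lemma~\ref{lem:limit} is the semicontinuity of images underlying
  \cite[Lemma 3.8]{BBF21}.
  Our contribution is the direct deduction of Proposition~\ref{prp:iso}
  from these two facts.
\end{remark}

\subsection{The $q$-Tame Case}

A functor $G \colon \M^{\circ} \to \VectK$ is called \emph{$q$-tame} in
\cite[Section 3.1]{BBF21} if the restriction $G(v) \to G(u)$ has finite rank
whenever $u \prec v$.
It is shown there that this condition may replace finite dimension in the
structure theorem. This, too, can be read off from \eqref{eq:hor}.

\begin{cor}
  A $q$-tame cohomological functor $G$ is pfd.
  If it is also sequentially continuous,
  then it decomposes as in Theorem~\ref{thm:decomp}.
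\end{cor}

\begin{proof}
  Given $(s,t) \in \op{int} \M$, we choose $x$ with $t-1 < x < s$.
  Then we have $(x,t) \prec (s,t) \prec (s,x+1)$ in $\M$.
  So both maps in the exact sequence \eqref{eq:hor} for $G$ have finite rank,
  and its middle term $G(s,t)$ is finite-dimensional.
\end{proof}

\end{document}
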